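\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}^M_\varphi}
\newcommand{\MLO}{\mathit{MLO}}
\newcommand{\col}{\mathit{col}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\WIN}{\mathit{WIN}^{II}_\varphi}
\newcommand{\StI}{\mathit{St}^{I}_\varphi}
\newcommand{\StII}{\mathit{St}^{II}_\varphi}

\title{The Church Problem with Parameters by Induction on Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
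\maketitle

\begin{abstract}
Let the winning condition of a game be given by a formula of Monadic Logic of
Order ($\MLO$) with a unary parameter $P$. Rabinovich proved that the winner and
a winning strategy are $\MLO$-definable in $\tuple{\nat,<,P}$, by formulas that
are computable from the condition and independent of $P$. His proof combines
memoryless determinacy of parity games on infinite graphs with the selection
theorem for $\omega$-chains. We give a short proof that needs neither. The game
graph has boundedly many nodes on each level, and for this reason the classical
recursion for \emph{finite} parity games terminates on it at a depth independent
of $P$. Writing out the recursion gives the formulas. The only result we assume
is the translation of $\MLO$ into deterministic parity automata.
\end{abstract}

\noindent\textbf{Keywords:} Church synthesis, monadic logic, parity games,
definable strategies.

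\section{Introduction}

B\"uchi \cite{Bu62} showed that the monadic theory of $\tuple{\nat,<}$ is
decidable. B\"uchi and Landweber \cite{BL69} went on to solve Church's synthesis
problem: one can decide whether an $\MLO$ specification $\varphi(X,Y)$ has an
implementation that produces $Y$ while reading $X$, and if it does, one can
construct a finite state implementation.

Identify subsets of $\nat$ with $\omega$-strings over $\{0,1\}$. An operator $F$
on such strings is \emph{causal} if the $n$-th letter of $F(X)$ depends only on
$X(0),\dots,X(n)$. It is \emph{strongly causal} if this letter depends only on
$X(0),\dots,X(n-1)$. Rabinovich \cite{Ra07a} studied synthesis over the
structures $M=\tuple{\nat,<,P}$, where $P\subseteq\nat$ is arbitrary.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\centerline{\textbf{Church problem for $M=\tuple{\nat,<,P}$}}\smallskip
\emph{Input:} an $\MLO$ formula $\varphi(X,Y,P)$.\\
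\emph{Question:} does some causal $F$ satisfy $M\models\forall X\,\varphi(X,F(X),P)$?
\end{minipage}}
\end{center}

\begin{theorem}[Rabinovich]\label{th:comp}
For $M=\tuple{\nat,<,P}$ the following are equivalent.
\begin{enumerate}[(1)]
\item $M$ has a decidable monadic theory.
\item The Church problem for $M$ is decidable.
\item Given $\varphi$, one can compute either a program for a causal $F$ with
$M\models\forall X\,\varphi(X,F(X),P)$, or a program for a strongly causal $G$
with $M\models\forall Y\,\neg\varphi(G(Y),Y,P)$, and tell which of the two it is.
\end{enumerate}
\end{theorem}

This follows from the main theorem of \cite{Ra07a}, restated below as
Theorem~\ref{th:main}, which says that the winner of the associated game and a
winning strategy are definable uniformly in $P$. The original proof passes to a
parity game on an infinite graph and then takes three steps.
\begin{enumerate}[(i)]
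\item Memoryless determinacy of infinite parity games \cite{EJ91,Mo91} shows that
one player has a memoryless winning strategy.
\item A formula is written for the set of all such strategies.
\item The selection theorem for labelled $\omega$-chains \cite{LS98,Ra07b} turns
that formula into one that defines a single strategy.
\end{enumerate}
Steps (i) and (iii) are substantial theorems with separate proofs. As far as we
know, later treatments keep this division into existence and selection (see
Section~\ref{sec:conc}).

We replace all three steps by one induction on a natural number. The recursion of
McNaughton \cite{Mc93} and Zielonka \cite{Zi98} for finite parity games makes two
calls. Before the first it deletes a color, and before the second it deletes a
nonempty region won by one of the players. On a general infinite graph, the second
deletion may have to be repeated transfinitely. Our graph, however, is divided
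into levels of bounded size. A nonempty winning region contains an infinite path,
so deleting it removes a node from almost every level. This can happen only a
bounded number of times. The recursion is therefore a bounded composition of
attractor computations, each of which is easy to define in $\MLO$. The counting
argument is borrowed from Kupferman and Vardi \cite{KV01}, who used it for runs of
alternating automata.

The paper proceeds as follows. Section~\ref{sec:main} states the main theorem, and
Section~\ref{sec:comp} deduces Theorem~\ref{th:comp} from it.
Section~\ref{sec:prel} recalls the one result that we assume. The new proof
occupies Sections~\ref{sec:games} and~\ref{sec:proof}. Section~\ref{sec:conc}
discusses related work.

\section{The Game Formulation and the Main Theorem}\label{sec:main}

A formula $\varphi(X,Y,P)$ and a structure $M=\tuple{\nat,<,P}$ determine a game
$\game$. In round $n=0,1,\dots$, Player~I picks the bit $X(n)$ and Player~II
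replies with the bit $Y(n)$. Player~II wins if $M\models\varphi(X,Y,P)$, and
Player~I wins otherwise.

A strategy of Player~II is a causal operator $Y=F(X)$, and a strategy of Player~I
is a strongly causal operator $X=G(Y)$. Playing $F$ against $G$ produces a single
play, so at most one player has a winning strategy. A formula $\theta(X,Y,P)$
\emph{defines} a strategy in $M$ if the pairs $(X,Y)$ that satisfy it are exactly
those with $Y=F(X)$, respectively $X=G(Y)$.

\begin{theorem}[Main; {\cite[Theorem 2.3]{Ra07a}}]\label{th:main}
From an $\MLO$ formula $\varphi(X,Y,P)$ one can compute a sentence $\WIN(P)$ and
formulas $\StI(X,Y,P)$ and $\StII(X,Y,P)$ such that, for every
$M=\tuple{\nat,<,P}$:
\begin{enumerate}[(1)]
\item Player II has a winning strategy in $\game$ iff $M\models\WIN$.
\item If $M\models\WIN$, then $\StII$ defines in $M$ a winning strategy of Player II.
\item If $M\not\models\WIN$, then $\StI$ defines in $M$ a winning strategy of Player I.
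\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{th:comp}}\label{sec:comp}

This deduction follows \cite{Ra07a} and is included for completeness.

(1)$\Rightarrow$(3). Decide whether $M\models\WIN$, and suppose that it does.
Given bits $x_0,\dots,x_n$, let $X_0=\{k\le n: x_k=1\}$. Both $X_0$ and $n$ are
definable, so we can decide whether
$M\models\exists Y\,(\StII(X_0,Y,P)\wedge n\in Y)$. By causality, this gives the
reply of the winning strategy to $x_0\dots x_n$. If $M\not\models\WIN$, use $\StI$
in the same way.

(3)$\Rightarrow$(2) holds because at most one player has a winning strategy.

(2)$\Rightarrow$(1). A sentence is true in $M$ iff it is a positive instance of the
Church problem, when read as a formula in which $X$ and $Y$ do not occur.\qed

\section{Preliminaries on Logic and Automata}\label{sec:prel}

$\MLO$ extends the first-order language of $\tuple{\nat,<,P}$ by quantifiers over
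subsets of $\nat$.

A \emph{deterministic parity automaton} over $\{0,1\}^3$ is a tuple
$\aut=\tuple{Q,q_0,\delta,\col}$, with a finite set $Q$, a state $q_0\in Q$, and
maps $\delta:Q\times\{0,1\}^3\to Q$ and $\col:Q\to\nat$. Its \emph{run} on
$(X,Y,P)$ is the sequence $q_0q_1\dots$ given by
\[ q_{n+1}=\delta\bigl(q_n,(X(n),Y(n),P(n))\bigr). \]
It \emph{accepts} if the least number occurring infinitely often in
$\col(q_0)\col(q_1)\dots$ is even.

\begin{theorem}[B\"uchi \cite{Bu62}, McNaughton \cite{Mc66}; see \cite{Th97}]\label{th:aut}
From an $\MLO$ formula $\varphi(X,Y,P)$ one can compute a deterministic parity
automaton that accepts $(X,Y,P)$ iff $\tuple{\nat,<,P}\models\varphi(X,Y,P)$.
\end{theorem}

Fix such an automaton $\aut$ for $\varphi$.

\section{Parity Games of Bounded Width}\label{sec:games}

\subsection{The arena}

We use the game graph of \cite{Ra07a}. Players I and II are numbered $1$ and $2$,
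and $\{i,j\}=\{1,2\}$ throughout. The set of nodes is $V=V_1\cup V_2$, where
Player~$i$ moves at the nodes of $V_i$ and
\[ V_1=Q\times\nat,\qquad V_2=Q\times\{0,1\}\times\nat. \]
A node $v$ has the successors $v\cdot0$ and $v\cdot1$, which may coincide:
\[ (q,n)\cdot a=(q,a,n),\qquad
   (q,a,n)\cdot b=\bigl(\delta(q,(a,b,P(n))),\,n+1\bigr). \]
The nodes $(q,n)$ and $(q,a,n)$ have \emph{color} $\col(q)$ and \emph{level} $n$.
We write $\lev(v)$ for the level of $v$. Each level has $3|Q|$ nodes, levels do not
decrease along edges, and \emph{an infinite path meets all but finitely many
levels}.

Player~$i$ \emph{wins} an infinite path if the least color seen infinitely often
on it is congruent to $i$ modulo $2$. The winner does not depend on any finite
prefix.

A set $U\subseteq V$ is a \emph{subarena} if each of its nodes has a successor in
$U$. A \emph{choice} on $U$ is a map $\sigma:U\to\{0,1\}$ with
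$v\cdot\sigma(v)\in U$ for all $v\in U$. A path \emph{follows $\sigma$ at $v$} if
it proceeds from $v$ to $v\cdot\sigma(v)$. An \emph{$(i,\sigma)$-play} is an
infinite path in $U$ that follows $\sigma$ at all its nodes in $V_i$.

\begin{definition}
A \emph{solution} of a subarena $U$ is a triple $(W_1,W_2,\sigma)$ such that $U$ is
the disjoint union of $W_1$ and $W_2$, $\sigma$ is a choice on $U$, and for $i=1,2$
Player~$i$ wins every $(i,\sigma)$-play that starts in $W_i$.
\end{definition}

\begin{observation}\label{obs:closed}
Let $(W_1,W_2,\sigma)$ be a solution of $U$, let $v\in W_i$, and let $w\in U$ be a
successor of $v$, with $w=v\cdot\sigma(v)$ if $v\in V_i$. Then $w\in W_i$.
Otherwise both players would win the path that goes from $v$ to $w$ and then
follows $\sigma$ forever.
\end{observation}

\subsection{Definability}

A set of nodes is a tuple of subsets of $\nat$, indexed by the finite set
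$Q\cup(Q\times\{0,1\})$. A choice $\sigma$ is represented by the set of nodes
$\sigma^{-1}(1)$. A quantifier over nodes is a finite disjunction or conjunction
over the indices, followed by a quantifier over the level. Under this coding, the
statements
\[ v\in Z,\qquad v\in V_i,\qquad \text{$v$ has color $c$},\qquad \lev(v)=t,
   \qquad w=v\cdot a \]
are $\MLO$ formulas, and $P$ occurs only in the last one. Hence so is every
statement built from them and $<$ by connectives and by quantifiers over numbers,
nodes and sets of nodes.

Below, \emph{definable} means expressed by an $\MLO$ formula that is computable
from $\aut$ and is the same for all values of $P$. For example, the least set
closed under some definable rules is definable: a node belongs to it iff the node
belongs to every closed set.

\subsection{Attractors}

Attractor strategies usually minimize the number of steps to the target. We
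minimize instead the \emph{level} by which the target is reached, since $\MLO$ can
quantify over levels.

\begin{lemma}\label{lem:attr}
There is a definable operation $\Attr_i$ that maps a subarena $U$ and a set
$T\subseteq U$ to a pair $(A,\alpha)$, where $T\subseteq A\subseteq U$ and $\alpha$
is a choice on $U$, such that:
\begin{enumerate}[(1)]
\item Every infinite path in $U$ that starts in $A$, and follows $\alpha$ at all
its nodes in $V_i\cap(A\setminus T)$, meets $T$.
\item $U\setminus A$ is a subarena, and Player $i$ has no move from $U\setminus A$
into $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\nat$, let $A_t$ be the least $Z\subseteq U$ that contains
\begin{enumerate}[(a)]
\item every node of $T$ of level at most $t$,
\item every node of $U\cap V_i$ with a successor in $Z$, and
\item every node of $U\cap V_j$ all of whose successors in $U$ lie in $Z$.
\end{enumerate}
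Then $A_t\subseteq A_{t+1}$. The set $\{v\in U:\lev(v)\le t\}$ satisfies (a)--(c),
so all nodes of $A_t$ have level at most $t$.

Put $A=\bigcup_t A_t$. Let $r(v)$ be the least $t$ with $v\in A_t$, and let
$r(v)=\infty$ for $v\notin A$. For $v\in U$, let $\alpha(v)$ point to a successor in
$U$ with the least value of $r$, preferring $0$ in case of a tie. The relation
$v\in A_t$ is definable with $t$ as a free variable, and $r(u)\le r(w)$ is
equivalent to $\forall t\,(w\in A_t\to u\in A_t)$. So $A$ and $\alpha$ are definable
from $U$ and $T$.

(1) By minimality of $A_t$, a node $v\in A_t\setminus T$ belongs to $A_t$ because of
(b) or (c). In the first case $v\cdot\alpha(v)\in A_t$. In the second case all
successors of $v$ in $U$ lie in $A_t$. So a path as in (1) that starts in $A_t$ and
avoids $T$ would stay in $A_t$ forever. This is impossible, as its levels are
unbounded.

(2) Let $v\in U\setminus A$. If $v\in V_i$, then by (b) it has no successor in $A$,
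so it has one in $U\setminus A$. If $v\in V_j$ and all its successors in $U$ were in
$A$, they would lie in a common $A_t$, and (c) would give $v\in A$.
\end{proof}

\subsection{The recursion}

The \emph{width} of $U\subseteq V$ is
$\limsup_{n\to\infty}|\{v\in U:\lev(v)=n\}|$. Put
\[ \|U\|=(\text{the width of }U)+(\text{the number of colors occurring in }U). \]
Note that $\|V\|\le 4|Q|$, whatever $P$ is.

\begin{lemma}\label{lem:sol}
From $\aut$ and $m\in\nat$ one can compute a formula $\Sol_m(U,W_1,W_2,\sigma,P)$
with the following property. For every $P$ and every subarena $U$ with
$\|U\|\le m$, exactly one triple $(W_1,W_2,\sigma)$ satisfies $\Sol_m$, and this
triple is a solution of $U$.
\end{lemma}

\begin{proof}
We use induction on $m$. The empty subarena always gets the empty triple, which
settles the case $m=0$.

Let $U\ne\emptyset$ and $\|U\|\le m+1$. Let $c$ be the least color in $U$, let $T$
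be the set of nodes of $U$ of color $c$, and let $i$ be the player with
$i\equiv c\pmod 2$. Put
\[ (A,\alpha)=\Attr_i(U,T),\qquad U'=U\setminus A. \]
The color $c$ does not occur in the subarena $U'$, so $\|U'\|\le m$. Let
$(W'_1,W'_2,\sigma')$ be its solution given by $\Sol_m$, and put $D=W'_j$.

\medskip\noindent\emph{Case 1: $D=\emptyset$.} Put $W_i=U$ and $W_j=\emptyset$. Let
$\sigma$ be $\alpha$ on $A$ and $\sigma'$ on $U'$.

If an $(i,\sigma)$-play visits $A$ infinitely often, then it visits $T$ infinitely
often by Lemma~\ref{lem:attr}(1), so Player~$i$ wins it. Otherwise it has a suffix
that is an $(i,\sigma')$-play in $U'=W'_i$, and again Player~$i$ wins.

\medskip\noindent\emph{Case 2: $D\ne\emptyset$.} Put
\[ (B,\beta)=\Attr_j(U,D),\qquad U''=U\setminus B. \]
By Observation~\ref{obs:closed}, following $\sigma'$ from a node of $D$ gives an
infinite path in $D$. So $D$ meets all but finitely many levels. As
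$D\subseteq U\setminus U''$, \emph{the subarena $U''$ has smaller width than $U$},
and $\|U''\|\le m$. Let $(W''_1,W''_2,\sigma'')$ be its solution given by $\Sol_m$.
Put
\[ W_i=W''_i,\qquad W_j=B\cup W''_j,\qquad
   \sigma=\begin{cases}\sigma'&\text{on }D,\\ \beta&\text{on }B\setminus D,\\
   \sigma''&\text{on }U''.\end{cases} \]

An $(i,\sigma)$-play from $W_i$ never leaves $U''$, because Player~$i$ follows
$\sigma''$ and Player~$j$ has no move from $U''$ into $B$. It is thus an
$(i,\sigma'')$-play from $W''_i$, and Player~$i$ wins it.

Now take a $(j,\sigma)$-play from $W_j$. If it avoids $B$, it is a
$(j,\sigma'')$-play from $W''_j$, and Player~$j$ wins it. If it meets $B$, it
reaches $D$ by Lemma~\ref{lem:attr}(1). Each of its moves from $D$ stays in $U'$,
because Player~$j$ follows $\sigma'$ and Player~$i$ has no move from $U'$ into $A$.
By Observation~\ref{obs:closed}, such a move stays in $D$. So the play has a suffix
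that is a $(j,\sigma')$-play from $D=W'_j$, and Player~$j$ wins.

\medskip\noindent\emph{The formula.} $\Sol_{m+1}$ transcribes this construction. It
says that either $U$ and the triple are empty, or the following holds for one of
the finitely many colors $c$ of $\aut$: the least color in $U$ is $c$, and there
exist $T,A,\alpha,U',W'_1,W'_2,\sigma'$, and in Case~2 also
$B,\beta,U'',W''_1,W''_2,\sigma''$, that are related to $U$ and $(W_1,W_2,\sigma)$
as above. These relations involve only colors, Boolean operations, $\Attr_1$,
$\Attr_2$ and $\Sol_m$. Each object is uniquely determined by the preceding ones,
so exactly one triple satisfies the formula.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $\Sol(W_1,W_2,\sigma,P)$ be the formula $\Sol_{4|Q|}$ with $U=V$. By
Lemma~\ref{lem:sol}, for every $P$ it defines a single solution $(W_1,W_2,\sigma)$
of the whole arena.

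For $X,Y\subseteq\nat$, let $\pi(X,Y)$ be the path from $v_0=(q_0,0)$ that moves
from $v$ to $v\cdot X(\lev(v))$ if $v\in V_1$, and to $v\cdot Y(\lev(v))$ if
$v\in V_2$. Its nodes form the least set that contains $v_0$ and is closed under
these moves, so $v\in\pi(X,Y)$ is definable. If $q_0q_1\dots$ is the run of $\aut$
on $(X,Y,P)$, this path is
\[ (q_0,0),\ (q_0,X(0),0),\ (q_1,1),\ (q_1,X(1),1),\ \dots \]
Hence Player~II wins $\pi(X,Y)$ iff $M\models\varphi(X,Y,P)$. Define
\begin{align*}
\WIN&:=\exists W_1W_2\sigma\,\bigl(\Sol\wedge v_0\in W_2\bigr),\\
\StI&:=\exists W_1W_2\sigma\,\bigl(\Sol\wedge
   \forall v\in\pi(X,Y)\cap V_1\ \ X(\lev(v))=\sigma(v)\bigr),\\
\StII&:=\exists W_1W_2\sigma\,\bigl(\Sol\wedge
   \forall v\in\pi(X,Y)\cap V_2\ \ Y(\lev(v))=\sigma(v)\bigr).
\end{align*}
These formulas are computable from $\varphi$ and do not depend on the value of $P$.

The formula $\StI$ says that $X(n)=\sigma(q_n,n)$ for all $n$, and $\StII$ says that
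$Y(n)=\sigma(q_n,X(n),n)$ for all $n$. The state $q_n$ depends only on the letters
at positions below $n$. So, by induction on $n$, $\StI$ determines $X$ as a strongly
causal function of $Y$, and $\StII$ determines $Y$ as a causal function of $X$. Thus
each formula defines a strategy.

If $M\models\WIN$, then $v_0\in W_2$. For every pair $(X,Y)$ satisfying $\StII$, the
path $\pi(X,Y)$ is a $(2,\sigma)$-play from $W_2$. Player~II wins it, so $\StII$
defines a winning strategy. If $M\not\models\WIN$, then $v_0\in W_1$, and in the same
way $\StI$ defines a winning strategy of Player~I. In that case Player~II has no
winning strategy. This proves (1)--(3).\qed

\section{Conclusion and Related Work}\label{sec:conc}

We obtained Theorem~\ref{th:main} from the translation of formulas into automata and
two elementary lemmas. Several parameters can be handled by the same proof, since
they only enlarge the alphabet used in the definition of the edges.

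The instances of determinacy and selection behind the original proof now come out as
consequences. Lemma~\ref{lem:sol} gives memoryless determinacy of the game on $V$,
without ordinals. For selection, let $\varphi(Y,P)$ be a formula without $X$.
Player~II wins $\game$ iff $M\models\exists Y\varphi$, so
$\WIN\wedge\StII(\emptyset,Y,P)$ defines a witness for $\varphi$ whenever one exists.

H\"ansch, Slaats and Thomas \cite{HST09} revisited Rabinovich's result and extended it
to strategies computed by higher-order pushdown automata. To our knowledge, their
argument also starts from memoryless determinacy and then picks one strategy. Drucker
and Rabinovich \cite{DR25} obtain definable memoryless strategies over more general
structures, with the selection property as a hypothesis. Kuperberg, Niwi\'nski, Parys
and Skrzypczak \cite{KNPS26} use memoryless determinacy to eliminate the game
quantifier from $\MLO$, which corresponds to part (1) of Theorem~\ref{th:main}. They
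also construct finite state strategies when the variables are suitably separated.

Each ingredient of our proof has a history. The two cases of Lemma~\ref{lem:sol}, and
the verification that they yield solutions, are those of the McNaughton--Zielonka
recursion \cite{Mc93,Zi98}. The fact that deleting an infinite path lowers the width
underlies the rank construction of Kupferman and Vardi \cite{KV01}, which is related to
Klarlund's progress measures \cite{Kl91}. Daviaud, Jurdzi\'nski and Lehtinen
\cite{DJL19} give such a decomposition for the parity condition. These works decompose
an accepting run graph, that is, a winning strategy that is already given. Bounded width
is also used in \cite{GKL12} to collapse the $\mu$-calculus hierarchy. Preferring the
earliest visit to a target is a familiar device in uniformization over $\omega$-words
(see \cite{CL14}), and the definability of strategies in fixed-point logics is studied
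in \cite{CGLP15}.

Our contribution is to apply the width argument to the two-player recursion itself. It
then bounds the depth of the recursion independently of $P$, so a single induction
proves that a winning strategy exists and defines it.

\end{document}
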